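\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Hyp}{\operatorname{Hyp}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\br}[1]{\overline{#1}}
\newcommand{\cS}{\mathcal S}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem*{SFT}{The Signalizer Functor Theorem}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\begin{document}

\title{A short proof of the Nonsolvable Signalizer Functor Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
McBride extended Glauberman's Solvable Signalizer Functor Theorem to functors
whose values are $K$-groups, and Flavell later found a second proof of this
extension. We give a much shorter one. It follows a largest nonabelian
composition factor through the functor by means of subnormal subgroups.
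Glauberman's theorem is needed only to know that such a factor exists.
The other ingredients are coprime action and a few standard properties of
field automorphisms.
\end{abstract}

\maketitle

\section{Introduction}

Signalizer functors are used in the Classification of the Finite Simple Groups
to assemble subgroups of centralizers into a single subgroup. The method rests
on a completeness theorem, due to Glauberman \cite{G} for solvable functors and
to McBride \cite{M1,M2} in general. Flavell has given new proofs of both results
\cite{Fsol,F}. His proof of McBride's theorem draws on four companion papers
\cite{FI,FII,Fpp,Fchar}. Our aim is to get from Glauberman's theorem to
McBride's by a direct argument. We prove the combined statement of \cite{F}.

\begin{SFT}
Suppose that the finite abelian group $A$, of rank at least $3$, acts on a
possibly infinite group $G$. Every $A$-signalizer functor $\theta$ on $G$ whose
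values are $K$-groups is complete, and each composition factor of its completion
is a composition factor of some $\theta(a)$.
\end{SFT}

Here an \emph{$A$-signalizer functor} is a family of finite $A$-invariant
subgroups $\theta(a)\le C_G(a)$, indexed by $a\in A^\#$, whose orders are prime
to $|A|$ and for which
\[
  \theta(a)\cap C_G(b)\le\theta(b)\qquad(a,b\in A^\#).
\]
It is \emph{complete} if some finite $A$-invariant subgroup $H$ of order prime to
$|A|$, the \emph{completion}, satisfies $C_H(a)=\theta(a)$ for all $a\in A^\#$.
A \emph{$K$-group} is a finite group whose simple sections are cyclic,
alternating, of Lie type or sporadic.

As in \cite{F}, the solvable case is quoted and not reproved. We use it once, and
everything we need about simple groups is in Theorem~\ref{simple}. The remaining
quoted results are elementary. In particular the proof needs no analysis of
maximal subgroups, no Thompson subgroup and no representation theory. Fermat
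primes play no special role, and neither do the four families of simple groups
responsible for McBride's near solvable case.

Here is the idea. Let $L$ be a largest nonabelian composition factor of the groups
$\theta(a)$. A factor isomorphic to $L$ can be present in $\theta(a)$ and absent
from $\theta(b)$, because $b$ induces a field automorphism on it. This is the
main difficulty. However, the factor leaves a trace in
$\theta(A)=\bigcap_a\theta(a)$, and its centralizer in $\theta(A)$ serves as a
label by which it can be recognized elsewhere. Moreover, whether a normal
subgroup centralizes the factor is decided inside $\theta(A)$. These two
observations show that in a minimal counterexample the subgroups centralizing all
the factors are trivial. Then some factor is a product of components, and these
components can be assembled into a normal subgroup.

Several ingredients are not new. Atoms and Lemma~\ref{wielandt} go back to
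Wielandt \cite{W1}, and Lemma~\ref{min}(d) is an argument of Bender, see
\cite[\S8]{F}. The groups $\Delta(B)$ imitate the Gorenstein--Walter construction
for $2$-balance. Lemma~\ref{fixed}(c) is related to \cite[Lemma~4.1]{FII}, and our
division into two cases recalls McBride's dichotomy. The use of commuting
components in \S\ref{structure} is modelled on \cite[\S16]{F}. The strategy of
\S\ref{final} is that of \cite{Fchar}, which revises work of McBride and also
singles out a largest simple group. All of this is proved below. To our knowledge
the labels, and their use in \S\S\ref{labels}--\ref{field}, are new.

Section~\ref{prel} lists the background results and the proof occupies
\S\S\ref{counter}--\ref{final}.

\section{Preliminaries}\label{prel}

Throughout this section $r$ is a prime and $A\ne1$ is an elementary abelian
$r$-group. The set of hyperplanes of $A$, that is, of subgroups of index $r$, is
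denoted by $\Hyp(A)$.

\begin{Theorem}[Coprime Action]\label{coprime}
Let $A$ act on the finite $r'$-group $X$.
\begin{enumerate}
\item[(a)] $C_X(A)$ maps onto $C_{X/N}(A)$ for each $A$-invariant $N\unlhd X$.
\item[(b)] $X=[X,A]C_X(A)$ and $[X,A]=[X,A,A]$.
\item[(c)] If $X=YZ$ with $Y$ and $Z$ both $A$-invariant subgroups then
  $C_X(A)=C_Y(A)C_Z(A)$.
\item[(d)] $X=\gen{C_X(B)\mid B\in\Hyp(A)}$, and
  $[X,e]=\gen{[C_X(B),e]\mid B\in\Hyp(A)}$ for each $e\in A$.
\item[(e)] If $XA$ acts on a set with $X$ transitive then $A$ has fixed points,
  and $C_X(A)$ permutes them transitively.
\item[(f)] $|X:C_X(A)|=\prod_{B\in\Hyp(A)}|C_X(B):C_X(A)|$.
\end{enumerate}
\end{Theorem}

For (a)--(d) see \cite[Chapter~8]{KS} and \cite[p.~484]{S}. Part (e) is
Glauberman's lemma \cite[3.24]{I} and (f) is Wielandt's formula \cite{W2}.
We often use (a)--(d) without reference. When $|A|=r^3$ there are two convenient
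variants of (d). If $b\in A^\#$ centralizes $X$ then the hyperplanes containing
$b$ suffice. Also, any two hyperplanes meet nontrivially, so for each
$B\in\Hyp(A)$,
\[
  X=\gen{C_X(b)\mid b\in B^\#}\quad\text{and}\quad
  [X,e]=\gen{[C_X(b),e]\mid b\in B^\#}.
\]

\begin{Theorem}[Glauberman \cite{G}, see also \cite{Fsol}]\label{solvable}
If $A$ has rank $3$ and acts on $G$ then every $A$-signalizer functor on $G$ with
solvable values has a solvable completion.
\end{Theorem}

We quote this without assuming $G$ to be finite, which is how it is used in
\cite[\S8]{F}. If the group $G$ in the main theorem is finite then only the finite
version is needed.

\begin{Theorem}\label{simple}
Let $L$ be a nonabelian simple $K$-group of order prime to $r$. Then $r$ is odd
and $\Aut(L)$ has cyclic Sylow $r$-subgroups. If $e\in\Aut(L)$ has order $r$ and
$J=C_L(e)$ then:
\begin{enumerate}
\item[(a)] $C_{\Aut(L)}(J)=\gen e$. In particular $J\ne1$ and $Z(J)=1$.
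\item[(b)] $J$ has a unique minimal normal subgroup.
\item[(c)] The image of $e$ in $\Out(L)$ is central.
\item[(d)] $L=\gen{T^J}$ for some $e$-invariant abelian subgroup $T$ with
  $C_T(e)=1$.
\end{enumerate}
\end{Theorem}

\begin{proof}
The known nonabelian simple groups have even order. By \cite[7.1.2]{GLS} the
Sylow $r$-subgroups of $\Aut(L)$ are cyclic and, if $e$ exists, we may take it to
be a field automorphism of a group of Lie type. Then $J$ is the group of the same
type over a subfield, and (b) follows from \cite[2.2.7]{GLS}.

By \cite[2.5.12]{GLS}, $\Out(L)$ is an extension of the group $O$ of outer
diagonal automorphisms by a group in which the field automorphisms are central.
Every prime divisor of $|\Aut(O)|$ divides $|L|$, so (c) holds. Also $\Aut(L)$ has
a normal $r$-complement. By the proof of \cite[7.1.4]{GLS}, as recorded in
\cite[Theorem~4.1(e)]{FI}, this complement meets $C_{\Aut(L)}(J)$ trivially. A
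field automorphism of order $r^2$ has fewer fixed points than its $r$th power, so
(a) holds.

For (d) let $H$ be the standard Cartan subgroup and set $T=[H,e]$. Let $U$ be the
root subgroup belonging to a simple root or to its negative. The corresponding
rank one group is of type $A_1$, ${}^2A_2$, ${}^2B_2$ or ${}^2G_2$. Thus
$U/\Phi(U)$ is the additive group of a field of order at least $8$, on which $H$
induces a group of multiplications of index at most $3$. So $H$ is irreducible on
$U/\Phi(U)$. As $e$ has nontrivial fixed points there, $U\le\gen{H,J}$. These
root subgroups generate $L$, whence $L=\gen{H,J}=\gen{T,J}$. Then $\gen{T^J}$ is
a nontrivial normal subgroup of $L$.
\end{proof}

\begin{Lemma}\label{factors}
Let $A$ be noncyclic and act on the $K$-group $X$ of order prime to $r$. Then
each composition factor of $X$ is a composition factor of $C_X(a)$ for some
$a\in A^\#$.
\end{Lemma}

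\begin{proof}
Let $F$ be a factor of an $A$-composition series of $X$. Each $C_F(a)$ is a
subnormal section of $C_X(a)$. If $F$ is abelian, choose $a$ with $C_F(a)\ne1$.
Otherwise let $P$ be a component of $F$. Since $|N_A(P):C_A(P)|\le r$, some
$a\in A^\#$ either moves $P$ or centralizes it. Then $C_F(a)$ is a direct product
of copies of $P$.
\end{proof}

When $|A|=r^3$ we regard the hyperplanes as the points of a projective plane of
order $r$. A line consists of the hyperplanes containing a given $b\in A^\#$.

\begin{Lemma}\label{plane}
Let $\cS$ be a noncollinear set of points in a projective plane of order
$r\ge3$. If every line meets $\cS$ in $0$, $1$ or $r$ points then $\cS$ is the
complement of a line.
\end{Lemma}

\begin{proof}
Call a line with $r$ points in $\cS$ a secant. Each point of $\cS$ lies off some
secant, and so lies on $k\ge r$ secants, where $|\cS|=1+k(r-1)$. Suppose $k=r$.
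Then any two secants meet in $\cS$, so a point outside $\cS$ lies on at most one
secant. Counting from such a point gives $r^2-r+1=|\cS|\le2r$, which is false.
Thus $k=r+1$, no line meets $\cS$ in just one point, and exactly $r+1$ points lie
outside $\cS$. The line through two of them is not a secant, so it misses $\cS$.
\end{proof}

\section{The minimal counterexample}\label{counter}

Given $\theta$ as in the main theorem, a \emph{$\theta$-subgroup} will mean an
$A$-invariant $K$-group $H\le G$, of order prime to $|A|$, with
$C_H(a)\le\theta(a)$ for all $a\in A^\#$. Each $\theta(a)$ is a $\theta$-subgroup,
as is any $A$-invariant subgroup of a $\theta$-subgroup. It suffices to prove:
\begin{equation}\tag{$*$}
  \text{if $A$ is elementary abelian of rank $3$ then
  $\gen{\theta(a)\mid a\in A^\#}$ is a $\theta$-subgroup.}
\end{equation}
Indeed, in general choose an elementary abelian $A_0\le A$ of rank $3$ and set
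$H=\gen{\theta(b)\mid b\in A_0^\#}$, an $A$-invariant group. By $(*)$ and
Lemma~\ref{factors}, $H$ is finite, $C_H(b)=\theta(b)$ for $b\in A_0^\#$, and the
composition factors of $H$ occur in these groups. In particular $|H|$ is prime to
$|A|$. For $a\in A^\#$, each $b\in A_0^\#$ has the same fixed points on $C_H(a)$
as on $\theta(a)$, namely $\theta(a)\cap\theta(b)$. Hence $C_H(a)=\theta(a)$.

For the rest of the paper $(A,G,\theta)$ is a counterexample to $(*)$ with
$\sum_a|\theta(a)|$ minimal, and $|A|=r^3$. We may assume
$G=\gen{\theta(a)\mid a\in A^\#}$. For $1\ne D\le A$ set
\[
  \theta(D)=\bigcap_{d\in D^\#}\theta(d)\qquad\text{and}\qquad C=\theta(A).
\]
Then $\theta(D)=C_{\theta(d)}(D)$ for each $d\in D^\#$. The letter $B$, with or
without a subscript, always denotes a hyperplane of $A$. Note that $\theta(b)$ is
generated by the groups $\theta(B)$ with $b\in B$. A \emph{subfunctor} is an
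$A$-signalizer functor $\psi$ with $\psi(a)\le\theta(a)$ for all $a$.

\begin{Lemma}\label{min}
\begin{enumerate}
\item[(a)] A subfunctor other than $\theta$ is complete, and its completion is a
  $\theta$-subgroup.
\item[(b)] If $H<G$ is $A$-invariant then $\gen{H\cap\theta(a)\mid a\in A^\#}$ is
  a $\theta$-subgroup.
\item[(c)] No nontrivial $\theta$-subgroup is normal in $G$.
\item[(d)] Let $e\in A^\#$. If the $\theta$-subgroup $W$ is normalized by
  $[\theta(B),e]$ for every $B$ with $e\notin B$ then $W=1$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) holds by minimality, and (b) is a special case.

(c). Suppose $N\ne1$ is a normal $\theta$-subgroup. By Coprime Action the images
of the groups $\theta(a)$ form a signalizer functor on $G/N$. It is smaller than
$\theta$ because $C_N(a)\ne1$ for some $a$. Hence $G/N$, and then $G$, is a
$K$-group of order prime to $r$, and $C_G(a)=\theta(a)C_N(a)=\theta(a)$ for all
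$a$. This contradicts the choice of $\theta$.

(d). Suppose $W\ne1$. By (c), and (b) applied to $N_G(W)$, some $\theta$-subgroup
$H$ contains every $[\theta(B),e]$. Then $H$ contains $[\theta(b),e]$ for all
$b\in A^\#$, so $[C_H(b),e]=[\theta(b),e]$. For each $B$ it follows that
$[H,e]=\gen{[\theta(b),e]\mid b\in B^\#}$, and this group is normalized by
$\theta(B)$. Now (c) gives $[H,e]=1$. Thus $e$ centralizes every $\theta(b)$, so
$G=\theta(e)$, a contradiction.
\end{proof}

By Theorem~\ref{solvable} some $\theta(a)$ is nonsolvable. Among the nonabelian
simple sections of the groups $\theta(a)$, fix one of largest order and call it
\[
  L.
\]
Then $r$ is odd and $L$ is a composition factor of some $\theta(a)$. By
Lemma~\ref{factors}, no $\theta$-subgroup has a nonabelian composition factor of
larger order.

\section{Atoms}\label{atoms}

Throughout this section $X$ is a $\theta$-subgroup. An element
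\emph{centralizes} a section $H/H_0$ if it normalizes $H$ and $H_0$ and acts
trivially on the quotient.

\begin{Definition}
An \emph{atom} of $X$ is a subnormal subgroup $K$ that has a unique maximal normal
subgroup $K^\circ$, and for which $\br K=K/K^\circ$ is isomorphic to $L$. It is
\emph{minimal} if it contains no other atom.
\end{Definition}

\begin{Lemma}[Wielandt]\label{wielandt}
Let $H$ be a subnormal subgroup of $X$.
\begin{enumerate}
\item[(a)] If $H_0\unlhd H$ and $H/H_0\cong L$ then $H_0$ has a smallest subnormal
  supplement $K$ in $H$. It is an atom and $K^\circ=K\cap H_0$.
\item[(b)] If $K$ is an atom of $X$ then $K\le H$ or $H$ centralizes $\br K$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a). The commutator of two normal supplements is another, so there is a smallest
normal supplement $K$. The smallest normal supplement to $K\cap H_0$ in $K$ is
normal in $H$, so it is $K$. Thus $K$ is an atom with $K^\circ=K\cap H_0$. Any
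subnormal supplement $Y\ne H$ lies in a proper normal subgroup $H_1$ of $H$, and
$K\le H_1$. By induction $H_1\cap H_0$ has a smallest subnormal supplement in
$H_1$. It lies in both $K$ and $Y$, so it equals $K$ and $K\le Y$.

(b). Suppose $K\not\le H$. Replace $H$ by the last term not containing $K$ in a
subnormal chain from $H$ to $X$. Then $K$ normalizes $H$ and
$K\cap H\le K^\circ$. By (a), $K$ is the smallest subnormal supplement to
$K^\circ H$ in $KH$. Hence $K\unlhd KH$ and $[K,H]\le K\cap H\le K^\circ$.
\end{proof}

Let $R(X)$ be the intersection of the groups $C_X(\br K)$, over all atoms $K$.
By (b), it is the largest normal subgroup containing no atom, and it contains
$K^\circ$ whenever $K$ is minimal. The common centralizer of the groups $\br K$
with $K$ minimal is also a normal subgroup containing no atom. Thus
\begin{equation}\label{radical}
  R(X)=\bigcap_{K\text{ minimal}}C_X(\br K).
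\end{equation}

Consider a set of atoms, none containing another. By (b) they normalize one
another. If $Q$ is their product and $Q^\circ$ is the product of the groups
$K^\circ$, then $\br Q=Q/Q^\circ$ is the direct product of the groups $\br K$.
There are two cases of interest.
\begin{itemize}
\item If the set is an orbit of $A$, we call $Q$ an \emph{$A$-atom}. It is
  \emph{minimal} if its atoms are. Every proper $A$-invariant normal subgroup of
  $Q$ lies in $Q^\circ$, and Lemma~\ref{wielandt}(b) holds for $A$-atoms provided
  $H$ is $A$-invariant.
\item If the set is an orbit of $XA$, we call $\br Q$ a \emph{chief factor} of
  $X$. The term will be used only for these sections.
\end{itemize}
For each $A$-atom $K$, the group $\br K$ is a direct factor of the chief factor
$V$ determined by its atoms. We say that $K$ \emph{belongs} to $V$.

Let $K$ be an $A$-atom and $P$ a component of $\br K$. Set $A_K=N_A(P)$, which
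does not depend on $P$. By Theorem~\ref{simple}, $|A_K:C_A(\br K)|\le r$. For
$D\le A$ we have
\[
  C_{\br K}(D)=Y_1\times\cdots\times Y_m,\qquad m=|A:DA_K|,
\]
with one factor for each orbit of $D$ on the components of $\br K$. The group
$Y_i$ projects isomorphically onto $C_P(D\cap A_K)$ for each $P$ in its orbit. We
say that $K$ \emph{survives} $D$ if $D\cap A_K$ centralizes $\br K$. In that case
$Y_i\cong L$. Otherwise $Y_i$ is isomorphic to the group $J$ of
Theorem~\ref{simple}. In both cases $Y_i\ne1$ and $Z(Y_i)=1$.

\begin{Lemma}\label{fixed}
Let $K$ be an $A$-atom of $X$ and let $D\le A$.
\begin{enumerate}
\item[(a)] If $K$ survives $D$ then there is an $A$-atom $K_D\le K$ of $C_X(D)$
  that maps onto $C_{\br K}(D)$ with kernel $K_D^\circ$. Every $A$-atom of
  $C_X(D)$ arises in this way.
\item[(b)] If $x\in C_X(D)$ centralizes $C_{\br K}(D)$ then it centralizes
  $\br K$. In particular, when $K$ survives $D$, the groups $\br K$ and
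  $\br{K_D}$ have the same centralizer in $C_X(D)$.
\item[(c)] Let $H\le C_X(D)$ be invariant under $A$ and $C_K(D)$. If $H$ does not
  centralize $\br K$ then $H\cap C_K(A)\not\le K^\circ$, and so $C_H(A)$ does not
  centralize $\br K$.
\item[(d)] $\br K$ is generated by the groups $C_{\br K}(B)$ for which $K$
  survives $B$. If $b\in A^\#$ centralizes $X$ then those with $b\in B$ suffice.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a). To obtain $K_D$, apply Lemma~\ref{wielandt}(a) to the composition factors
$Y_i$ of $C_X(D)$. Conversely let $K'$ be an $A$-atom of $C_X(D)$. Take the factor
$F=H/H_0$ of an $A$-composition series of $X$ with $K'\le H$ and $K'\not\le H_0$.
Then $L$ is a composition factor of $C_F(D)$. By the maximal choice of $L$, both
$F$ and $C_F(D)$ are direct products of copies of $L$. So some $A$-atom $K$ of $X$
maps onto $F$, and it survives $D$. Both $K'$ and $K_D$ map onto $C_F(D)$, so each
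contains the other by Lemma~\ref{wielandt}(b).

(b). We work in the chief factor $V$ to which $K$ belongs. Since $x$ centralizes
$Y_i$, it preserves the corresponding orbit of $D$. There it commutes with a
transitive abelian $r$-group, so being an $r'$-element it fixes each component
$P$. It centralizes $C_P(D\cap A_K)$, and hence $P$ by Theorem~\ref{simple}(a).

(c). Let $Y=C_K(D)$, with image $\br Y=C_{\br K}(D)$ in $V=Q/Q^\circ$. Since
$K\unlhd Q\unlhd X$ we have $[H,Y]\le Q$ and $[H,Y,Y]\le H\cap K$. Suppose
$[H,\br Y,\br Y]=1$. By (b), $[H,\br Y]$ projects trivially on $\br K$. For
$y\in\br Y$ and $h\in H$, the element $y^h=y[y,h]$ has as many nontrivial
coordinates as $y$, so $[y,h]=1$. Then $H$ centralizes $\br K$ by (b), contrary to
hypothesis.

Thus the image $I$ of $H\cap K$ is a nontrivial $A$-invariant normal subgroup of
$\br Y$. As $Z(Y_i)=1$, it meets some $Y_i$, and hence every $Y_i$, nontrivially.
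If $K$ survives $D$ then $I=\br Y$. If not then $N_A(Y_i)=DA_K=DC_A(\br K)$
centralizes $Y_i$. In both cases $C_I(A)\ne1$. Apply Coprime Action(a).

(d). If $A_K=C_A(\br K)$ then $K$ survives every $B$, and Coprime Action(d)
applies. Otherwise choose $e\in A_K\setminus C_A(\br K)$. Then $\br K=[\br K,e]$
is generated by the groups $[C_{\br K}(B),e]$. Such a group is trivial if $K$ does
not survive $B$, since then $e\in BC_A(\br K)$.
\end{proof}

\section{Labels}\label{labels}

\begin{Definition}
Let $1\ne D\le A$ and let $K$ be an $A$-atom of $\theta(D)$. The \emph{label} of
$K$, and of each of its constituent atoms, is the subgroup $\omega=C_C(\br K)$ of
$C$. We say that $\omega$ \emph{occurs} in $\theta(D)$. The \emph{support} of
$\omega$ is the set of $B$ such that $\omega$ occurs in $\theta(B)$.
\end{Definition}

Distinct $A$-atoms $K$ and $K'$ of $\theta(D)$ have distinct labels. Indeed, if
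$K\not\le K'$ then $K'\cap C$ centralizes $\br K$ but not $\br{K'}$. So we may
write $K_\omega(D)$ for the $A$-atom with label $\omega$, and $\br K_\omega(D)$
for its quotient. When $D=\gen b$ we write $b$ for $D$. Lemma~\ref{fixed} has the
following consequences.
\begin{itemize}
\item Let $1\ne D\le D'$. Then $\omega$ occurs in $\theta(D')$ if and only if it
  occurs in $\theta(D)$ and $K_\omega(D)$ survives $D'$. In that case
  $K_\omega(D')=K_\omega(D)_{D'}$.
\item $\omega$ occurs in $\theta(b)$ if and only if some member of its support
  contains $b$.
\item Hence, given any $B$, each label occurs in $\theta(b)$ for some $b\in B^\#$.
\end{itemize}

A set $\Sigma$ of labels is \emph{closed} if, for every $b\in A^\#$, the atoms of
$\theta(b)$ with label in $\Sigma$ are permuted by $\theta(b)$. For such a set let
$R_\Sigma(b)$ be the common centralizer in $\theta(b)$ of the groups
$\br K_\omega(b)$ with $\omega\in\Sigma$, and let
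\[
  \Delta_\Sigma(D)=\bigcap_{d\in D^\#}R_\Sigma(d)\unlhd\theta(D).
\]
Then $\Delta_\Sigma(B)\cap C=\Delta_\Sigma(A)=\bigcap_{\omega\in\Sigma}\omega$ for
every $B$. The subscript is dropped when $\Sigma$ consists of all labels, so
$R(b)=R(\theta(b))$.

\begin{Lemma}\label{detect}
Let $H$ be an $A$-invariant normal subgroup of $\theta(B)$.
\begin{enumerate}
\item[(a)] If $b\in B^\#$ and $\omega$ occurs in $\theta(b)$ then $H$ centralizes
  $\br K_\omega(b)$ if and only if $H\cap C\le\omega$.
\item[(b)] If $\Sigma$ is closed and $H\cap C\le\Delta_\Sigma(A)$ then
  $H\le\Delta_\Sigma(B)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) is Lemma~\ref{fixed}(c) with $X=\theta(b)$ and $D=B$, and (b) follows.
\end{proof}

\begin{Lemma}\label{support}
Suppose the label $\omega$ does not occur in $C$. Let $\cS$ be its support.
\begin{enumerate}
\item[(a)] Let $K=K_\omega(b)$. Either $A_K=A$ and $C_A(\br K)$ is the only member
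  of $\cS$ containing $b$, or $A_K$ is a hyperplane, $C_A(\br K)=\gen b$ and $A_K$
  is the only hyperplane containing $b$ that is not in $\cS$.
\item[(b)] Either $\cS$ is collinear and $|\cS|\le r$, or
  $\cS=\{B\mid e\notin B\}$ for some $e\in A^\#$.
\end{enumerate}
\end{Lemma}

\begin{proof}
As $K$ does not survive $A$, the group $C_A(\br K)$ has index $r$ in $A_K$. It
contains $b$. This gives (a), and then Lemma~\ref{plane} gives (b).
\end{proof}

\begin{Definition}
A label $\omega$ is \emph{low} if $K_\omega(b)$ is minimal for every $b\in A^\#$
such that $\omega$ occurs in $\theta(b)$. Two labels are \emph{$B$-linked} if, for
some $b\in B^\#$, they are the labels of atoms of $\theta(b)$ that are conjugate
under $\theta(B)$.
\end{Definition}

\begin{Lemma}\label{low}
\begin{enumerate}
\item[(a)] Let $\omega$ be low and $B$ a member of its support. Then
  $J_\omega=K_\omega(B)\cap C$ is contained in every label except $\omega$.
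\item[(b)] The intersection of the low labels is $\Delta(A)$. In particular, low
  labels exist.
\item[(c)] Let $\omega$ be low and $B$-linked to $\omega'$. Then $\omega'$ is low,
  and for $b\in B^\#$ one of these labels occurs in $\theta(b)$ if and only if the
  other does.
\item[(d)] The set of low labels is closed.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a). Certainly $J_\omega\not\le\omega$. A label $\omega'\ne\omega$ occurs in
$\theta(b)$ for some $b\in B^\#$. There the minimal $A$-atom $K_\omega(b)$, which
contains $J_\omega$, centralizes $\br K_{\omega'}(b)$.

(b). Conjugation by $C$ permutes the low labels, so their intersection is normal
in $C$. Suppose it is larger than $\Delta(A)$, and inside it choose $U\unlhd C$
minimal subject to $U\not\le\Delta(A)$. Take a label $\omega$ with
$U\not\le\omega$, and any $b$ such that $\omega$ occurs in $\theta(b)$. By
\eqref{radical} there is a minimal $A$-atom $K$ of $\theta(b)$ such that $U$ does
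not centralize $\br K$. Lemma~\ref{fixed}(c), with $D=A$, gives
$U\cap K\not\le K^\circ$. So if $Q\unlhd\theta(b)$ is the product of all minimal
atoms then $U\cap Q\not\le\Delta(A)$, whence $U\le Q$. Thus $Q$ does not
centralize $\br K_\omega(b)$, and $K_\omega(b)$ is minimal. This shows that
$\omega$ is low, contrary to $U\not\le\omega$.

(c). Lemma~\ref{detect}(a) shows that for $B$-linked labels $\omega_1,\omega_2$
and an $A$-invariant $H\unlhd\theta(B)$,
\begin{equation}\label{link}
  H\cap C\le\omega_1\iff H\cap C\le\omega_2.
\end{equation}
We first claim that if $\omega_2$ is low and $\omega_1$ occurs in $\theta(b)$,
where $b\in B^\#$, then so does $\omega_2$. Taking $H=R(b)\cap\theta(B)$ in
\eqref{link} gives $R(b)\cap C\le\omega_2$. Hence $J_{\omega_2}\not\le R(b)$, and
the claim follows from (a).

It remains to show that $\omega'$ is low. Choose $b\in B^\#$ such that the link
between $\omega$ and $\omega'$ takes place in $\theta(b)$. Then $K_{\omega'}(b)$
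is minimal. Let $H$ be the normal closure of $J_\omega$ in $\theta(B)$. By
\eqref{link}, $H\cap C\not\le\omega'$. So Lemma~\ref{fixed}(c) supplies
$x\in H\cap K_{\omega'}(b)\cap C$ with $x\notin\omega'$. By (b),
$x\notin\omega''$ for some low label $\omega''$. Choose $b''\in B^\#$ such that
$\omega''$ occurs in $\theta(b'')$. Since $H$ does not centralize
$\br K_{\omega''}(b'')$, some atom with label $\omega''$ has a
$\theta(B)$-conjugate $K$ such that $J_\omega$ does not centralize $\br K$. By
(a), $K$ has label $\omega$. So $\omega''$ is $B$-linked to $\omega$, and by the
claim it occurs in $\theta(b)$. Now $x$ lies in the minimal $A$-atom
$K_{\omega'}(b)$ and does not centralize $\br K_{\omega''}(b)$. Therefore
$\omega'=\omega''$.

(d). This follows from (c), since the groups $\theta(B)$ with $b\in B$ generate
$\theta(b)$.
\end{proof}

\section{The Radical Theorem}\label{rad}

This section and the next are devoted to the following result.

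\begin{Theorem}[The Radical Theorem]\label{radthm}
$\Delta(B)=1$ for every $B\in\Hyp(A)$.
\end{Theorem}

\begin{proof}[Proof when some label occurs in $C$]
A label that occurs in $C$ occurs in every $\theta(D)$. Let $N(D)$ be the common
centralizer in $\theta(D)$ of the groups $\br K_\omega(D)$ for these labels
$\omega$. By Lemma~\ref{fixed}(b), $N(b)\cap\theta(B)=N(B)$ whenever $b\in B^\#$.
So $b\mapsto N(b)$ is a subfunctor, and it is not $\theta$. Let $N$ be its
completion.

We have $R(b)\le N(b)$. A minimal $A$-atom $K$ of $\theta(b)$ either has a label
occurring in $C$, or else lies in $N(b)$ and is an $A$-atom of $N(b)$. In both
cases $R(N(b))$ centralizes $\br K$. Then \eqref{radical} gives
\begin{equation}\label{same}
  R(C_N(b))=R(b)\qquad(b\in A^\#).
\end{equation}
Set $W=R(N)$. By Lemma~\ref{fixed}(a),(b) we have $C_W(b)\le R(b)$, and $R(b)$
centralizes $\br K$ for each $A$-atom $K$ of $N$ that survives $\gen b$. Given $B$,
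each $A$-atom of $N$ survives $\gen b$ for some $b\in B^\#$, by
Lemma~\ref{fixed}(d). Consequently
\[
  C_W(B)=\Delta(B).
\]

Fix $B$ and $b\in B^\#$. Let $H$ be the subgroup generated by the conjugates of
$C_W(b)$ under $\theta(B)$. Each of these conjugates is a $B$-invariant normal
subgroup of $R(b)$ whose group of $B$-fixed points is $\Delta(B)$. So
$H\unlhd R(b)$, and Coprime Action(c) gives $C_H(B)=\Delta(B)\le W$.

Let $K$ be a minimal $A$-atom of $N$. If $K$ survives $\gen b$ then $R(b)$, and
hence $H$, centralizes $\br K$. Suppose it does not survive. As $K$ centralizes
$\br{K'}$ for every other $A$-atom $K'$ of $N$, Lemma~\ref{fixed}(a),(b) and
\eqref{same} give $C_K(b)\le R(b)$. Thus $C_K(b)$ normalizes $H$. Since
$C_H(A)\le W$, Lemma~\ref{fixed}(c) shows that $H$ again centralizes $\br K$.
By \eqref{radical}, $H\le W$, so $\theta(B)$ normalizes $C_W(b)$.

This holds for all $b\in B^\#$, so $\theta(B)$ normalizes $W$. As $B$ was
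arbitrary, $W\unlhd G$. Lemma~\ref{min}(c) gives $W=1$, and so $\Delta(B)=1$.
\end{proof}

\section{The field case}\label{field}

Throughout this section we assume that no label occurs in $C$, and we complete the
proof of the Radical Theorem. If $V$ is a chief factor of $\theta(b)$, let $A_V$ be
the kernel of the action of $A$ on the components of $V$. The \emph{labels of $V$}
are the labels of the $A$-atoms belonging to it.

\begin{Lemma}\label{generic}
Let $V$ be a chief factor of $\theta(b)$.
\begin{enumerate}
\item[(a)] $|A:A_V|\le r$. For each $A$-atom $K$ belonging to $V$, $A_K$ is $A_V$
  or $A$, and $A_K=A_V$ for some such $K$.
\item[(b)] $\theta(A_V)A$ is transitive on the components of $V$, and no label of
  $V$ occurs in $\theta(A_V)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a). By Lemma~\ref{support}(a), each $A_K$ is $A$ or a hyperplane containing $b$.
We must show that at most one hyperplane arises. Let $X=\theta(b)$. If $X$ is
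intransitive on the $n$ components of $V$, then the stabilizer in $A$ of an
$X$-orbit is a proper subgroup that contains every $A_K$, and we are done.

Suppose $X$ is transitive. Let $n_D$ be the number of components fixed by $D$. By
Coprime Action(e), $A$ fixes a component $P$, and
$n_D=|C_X(D):C_{N_X(P)}(D)|$. Apply Coprime Action(f) to the action of $A/\gen b$
on $X$ and on $N_X(P)$. With $x_B=n_B/n_A-1\ge0$ we obtain
$n/n_A=\prod_{B\ni b}(1+x_B)$. On the other hand, a component not fixed by $A$ is
fixed by exactly one $B\ni b$, so $n/n_A=1+\sum_{B\ni b}x_B$. Hence at most one
$x_B$ is nonzero.

(b). Transitivity follows from Coprime Action(e), applied to $A_V$ and each orbit
of $X$. If $A_K=A_V$ then $A_V$ acts nontrivially on the components of $\br K$. By
transitivity it acts nontrivially on every component of $V$.
\end{proof}

\begin{Lemma}\label{choice}
There are a low label $\omega$ and an element $e\in A^\#$ such that $e\in A_V$
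whenever $\omega$ is a label of a chief factor $V$ of some $\theta(b)$.
\end{Lemma}

\begin{proof}
Choose a low label $\omega$ whose support $\cS$ is as large as possible. If
$\cS=\{B\mid e\notin B\}$ then Lemma~\ref{generic}(b) shows that $e$ has the
required property. So by Lemma~\ref{support}(b) we may assume $|\cS|\le r$. It
suffices to show that at most one hyperplane arises as $A_V$.

Suppose $\omega$ is a label of the chief factor $V$ of $\theta(b)$ and $A_V=B$. By
Lemmas~\ref{generic} and~\ref{support}(a), $\omega$ is $B$-linked to a label
$\omega'$ whose support contains the set $\cS'$ of the $r$ hyperplanes through $b$
other than $B$. By Lemma~\ref{low}(c), $\omega'$ is low. Hence its support is
exactly $\cS'$ and $|\cS|=r$.

Let $B_1\in\cS$ and $1\ne b'\in B_1\cap B$. Then $\omega$ occurs in $\theta(b')$,
so $\omega'$ does too, by Lemma~\ref{low}(c). Thus $b'$ lies in a member of
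$\cS'$, which forces $\gen{b'}=\gen b$. Also $B_1\ne B$ by Lemma~\ref{generic}(b).
So $\cS=\cS'$, and $B$ is determined by $\cS$.
\end{proof}

Fix such $\omega$ and $e$, and let $\Sigma$ be the smallest closed set containing
$\omega$. Its members are low, by Lemma~\ref{low}(d). A \emph{$\Sigma$-factor} is
a chief factor whose labels lie in $\Sigma$. For $b\in A^\#$ define
\[
  M(b)=\{x\in\theta(b)\mid [x,A_V]\text{ centralizes $V$ for every
  $\Sigma$-factor $V$ of }\theta(b)\}.
\]
This is an $A$-invariant subgroup that contains $R_\Sigma(b)$.

\begin{Lemma}\label{M}
\begin{enumerate}
\item[(a)] $b\mapsto M(b)$ is a subfunctor, and $K_\omega(B)\not\le M(b)$ whenever
  $B$ is in the support of $\omega$ and $b\in B^\#$.
\item[(b)] Let $V$ be a $\Sigma$-factor of $\theta(b)$. Then $M(b)A$ is transitive
  on the components of $V$, and $C_K(A_V)\le M(b)$ for each $A$-atom $K$ belonging
  to $V$.
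\end{enumerate}
\end{Lemma}

\begin{proof}
(a). Let $b\in B^\#$ and $x\in\theta(B)$. We claim that $x\in M(b)$ if and only if
$[x,A]$ centralizes $\br K_\sigma(B)$ for every $\sigma\in\Sigma$ occurring in
$\theta(B)$. This condition does not involve $b$, and $A$ does not centralize
$\br K_\omega(B)$, so the claim implies (a).

Let $V$ be a $\Sigma$-factor of $\theta(b)$. If $A_V=B$ then $[x,A_V]=1$ and no
label of $V$ occurs in $\theta(B)$, so $V$ contributes to neither condition.
Otherwise $A=BA_V$, so $[x,A_V]=[x,A]$. Moreover
$Y=[\theta(B),A]=[\theta(B),A_V]$ normalizes every component of $V$. Suppose an
$A$-atom $K$ belonging to $V$ does not survive $B$. By Lemmas~\ref{generic}(a)
and~\ref{support}(a), $C_A(\br K)$ is a hyperplane other than $B$. Then
$Y=[Y,A]=[Y,C_A(\br K)]$ centralizes $\br K$. Therefore $[x,A_V]$ centralizes $V$
if and only if $[x,A]$ centralizes $\br K$ for each $K$ that belongs to $V$ and
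survives $B$. The claim follows from Lemma~\ref{fixed}(b).

(b). Write $V=Q_V/Q_V^\circ$. Since the labels in $\Sigma$ are low, $Q_V$
centralizes every other $\Sigma$-factor of $\theta(b)$. This gives
$C_K(A_V)\le M(b)$. The group $Y=[\theta(b),A_V]$ normalizes each component of $V$
and satisfies $Y=[Y,A_V]$. So by Theorem~\ref{simple}(c) it induces inner
automorphisms on $V$. By Coprime Action(b), for each $x\in\theta(b)$ there is
$q_V\in Q_V$ such that $xq_V$ commutes with $A_V$ on $V$. Then
$x\prod_Vq_V\in M(b)$. As each $q_V$ normalizes every component of every
$\Sigma$-factor, transitivity follows.
\end{proof}

Let $M$ be the completion of this subfunctor.

\begin{Lemma}\label{commutator}
$[M,e]\cap\theta(b)\le R_\Sigma(b)$ for all $b\in A^\#$.
\end{Lemma}

\begin{proof}
We first show that $[M,e]\cap C\le\omega$. Choose $B$ in the support of $\omega$
and set $K=K_\omega(B)$. For $b\in B^\#$ let $Z_b$ be the centralizer of
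$\br K_\omega(b)$ in $M(b)$. Then $[M(b),e]\le Z_b$ by Lemma~\ref{choice}. Since
$\omega$ is low, $K_\omega(b)^\circ\le R(b)\le Z_b$, and so $[Z_b,K]\le Z_b$. Hence
\[
  Z=\gen{Z_b\mid b\in B^\#}
\]
is normalized by $K$, and $[M,e]\le Z\le M$. The $A$-invariant normal subgroup
$Z\cap K$ of $K$ is proper by Lemma~\ref{M}(a), so it lies in $K^\circ$.
Lemma~\ref{fixed}(c), with $X=\theta(B)$ and $D=1$, shows that $Z\cap\theta(B)$
centralizes $\br K$. Thus $[M,e]\cap C\le\omega$.

Now let $V$ be any $\Sigma$-factor of any $\theta(b)$, and set
$H=[M,e]\cap\theta(b)\unlhd M(b)$. Suppose $H$ does not centralize $V$. By the
transitivity in Lemma~\ref{M}(b), it centralizes no component of $V$. As $H$
commutes with $A_V$ on $V$, the group $C_H(A_V)$ induces the same automorphisms
of $V$ as $H$. It is normalized by $C_K(A_V)$ for each $A$-atom $K$ belonging to
$V$, again by Lemma~\ref{M}(b). So by Lemma~\ref{fixed}(c), $[M,e]\cap C$ is
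contained in no label of $V$.

It follows that the members of $\Sigma$ containing $[M,e]\cap C$ form a closed set.
This set contains $\omega$, so it is $\Sigma$. By the previous paragraph
$[M,e]\cap\theta(b)$ centralizes every $\Sigma$-factor of $\theta(b)$.
\end{proof}

\begin{proof}[Completion of the proof of the Radical Theorem]
Lemma~\ref{commutator} implies
\begin{equation}\label{inDelta}
  [M,e]\cap\theta(D)\le\Delta_\Sigma(D)\qquad(1\ne D\le A).
\end{equation}
Fix $b\in A\setminus\gen e$. Set $R=R_\Sigma(b)$, $Y=[\theta(b),e]$ and
\[
  W_b=[M(b),e]\,\Delta_\Sigma(\gen{b,e})\le R.
\]
We will show that $Y$ normalizes $W_b$.

For $b\in D\le A$, consider the $D$-invariant normal subgroups $H$ of $R$ with
$C_H(D)\le\Delta_\Sigma(D)$. By Coprime Action(c) there is a largest one, say
$H_D$. It is invariant under $A$ and $\theta(D)$. By \eqref{inDelta},
$[R,e]\le H_A$. Suppose $b\in B$ and $e\notin B$. Then $H_B\le H_A$ because
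$\Delta_\Sigma(B)\cap C=\Delta_\Sigma(A)$. Conversely, \eqref{inDelta} gives
\[
  C_{H_A}(B)=[C_{H_A}(B),e]\,C_{H_A}(A)\le\Delta_\Sigma(B),
\]
so $H_A=H_B$. Thus $H_A$ is normalized by $\theta(B)$ for all these $B$, and
therefore by $Y$.

Now $e$ centralizes $R/H_A$, and hence so does $Y=[Y,e]$. So the subgroup
$U=[R,Y]$, which is normal in $\theta(b)$, satisfies $U\cap C\le\Delta_\Sigma(A)$.
Lemma~\ref{detect}(b) gives $C_U(e)\le\Delta_\Sigma(\gen{b,e})$. Consequently
\[
  [W_b,Y]\le U=[U,e]\,C_U(e)\le W_b,
\]
as required.

Let $W\le M$ be generated by $[M,e]$ and the groups $\Delta_\Sigma(B)$ with
$e\in B$. If $e\notin B_1$ then $W=\gen{W_b\mid b\in B_1^\#}$, so
$[\theta(B_1),e]$ normalizes $W$. Lemma~\ref{min}(d) gives $W=1$. Thus
$\Delta_\Sigma(B)=1$ when $e\in B$, and in particular $\Delta_\Sigma(A)=1$. When
$e\notin B$, the equality $[M,e]=1$ gives
$\Delta_\Sigma(B)=\Delta_\Sigma(B)\cap C=1$. Finally
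$\Delta(B)\le\Delta_\Sigma(B)$.
\end{proof}

\section{The Structure Theorem}\label{structure}

We drop the hypothesis and the notation of \S\ref{field}. Let $E$ be the subgroup
of $G$ generated by all $K_\omega(B)$ with $\omega$ low and $B$ in the support of
$\omega$.

\begin{Theorem}[The Structure Theorem]\label{str}
There is exactly one low label $\omega$. There exists $e\in A$ such that the
support of $\omega$ is $\Hyp(A)$ if $e=1$ and is $\{B\mid e\notin B\}$ if $e\ne1$,
and such that the following hold for $b\in A\setminus\gen e$ and $K(b)=K_\omega(b)$.
\begin{enumerate}
\item[(a)] $K(b)$ is a direct product of copies of $L$. It is normal in
  $\theta(b)$ and has trivial centralizer there.
\item[(b)] Each component $P$ of $K(b)$ satisfies $N_A(P)=\gen{b,e}$ and
  $C_A(P)=\gen b$.
\end{enumerate}
\end{Theorem}

\begin{Lemma}\label{layer}
\begin{enumerate}
\item[(a)] If $\omega$ is low and occurs in $\theta(b)$ then $K_\omega(b)$
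  centralizes $R(b)$.
\item[(b)] For every $B$, the group $E$ is generated by the $K_\omega(b)$ with
  $\omega$ low and $b\in B^\#$.
\item[(c)] $E$ is not a $\theta$-subgroup.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a). Set $K=K_\omega(b)$. Form $J_\omega\le K$ as in Lemma~\ref{low}(a), using a
member of the support that contains $b$. Let $B$ be any hyperplane containing $b$
and set $H=R(b)\cap\theta(B)$, so that $H\cap C\le\omega$. Let $b'\in B^\#$. If
$\omega$ occurs in $\theta(b')$ then $H$ centralizes $\br K_\omega(b')$ by
Lemma~\ref{detect}(a). So in any case $H$ normalizes the common centralizer $Y$ in
$\theta(b')$ of the groups $\br K_\sigma(b')$ with $\sigma\ne\omega$. As
$J_\omega\le Y$ we get $[H,J_\omega]\le H\cap Y\le R(b')$. Hence
$[H,J_\omega]\le\Delta(B)=1$.

The groups $H$ generate $R(b)$, so $J_\omega\le C_K(R(b))\unlhd K$. Since
$J_\omega\not\le K^\circ$, we conclude that $C_K(R(b))=K$.

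(b). By (a), $K_\omega(b)$ is perfect and $K_\omega(b)^\circ$ is central in it. By
Lemma~\ref{fixed}(d) it is generated by the groups $K_\omega(B_1)$ with $b\in B_1$,
so it lies in $E$. Conversely $K_\omega(B_1)\le K_\omega(b)$ for
$1\ne b\in B\cap B_1$.

(c). By (b) and Lemma~\ref{low}(d), every $\theta(B)$ normalizes $E$. By
Lemma~\ref{low}(b), $E\ne1$. Apply Lemma~\ref{min}(c).
\end{proof}

\begin{proof}[Proof of the Structure Theorem]
For each low $\omega$ let $E_\omega$ be generated by the groups $K_\omega(B)$.
Suppose $\omega'\ne\omega$ is also low. Any $K_\omega(B)$ and $K_{\omega'}(B_1)$
lie in $K_\omega(b)$ and $K_{\omega'}(b)$ for some $b\in B\cap B_1$. By
Lemma~\ref{layer}(a) the latter groups are products of components of $\theta(b)$,
with none in common, so they commute. Thus $[E_\omega,E_{\omega'}]=1$. The
centralizer of the nonabelian group $E_{\omega'}$ is proper in $G$, so $E_\omega$
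is a $\theta$-subgroup by Lemma~\ref{min}(b). Then $E$ is a product of commuting
$\theta$-subgroups, hence a $\theta$-subgroup by Coprime Action(c). This
contradicts Lemma~\ref{layer}(c).

So there is just one low label $\omega$, and $\omega=\Delta(A)=1$ by
Lemma~\ref{low}(b). Suppose it occurs in $\theta(b)$ and set $K=K_\omega(b)$. Then
$K\unlhd\theta(b)$ by Lemma~\ref{low}(d). The centralizer of $\br K$ in $\theta(b)$
is normal and meets $C$ trivially. By Lemma~\ref{detect}(b) and the Radical
Theorem it meets each $\theta(B)$ with $b\in B$ trivially, so it is trivial. This
proves (a) for every such $b$.

By Lemma~\ref{layer}(c), $E$ lies in no $\theta(t)$. Hence the set
$\mathcal T=\{B\mid K_\omega(B)\not\le C\}$, a subset of the support, is not
collinear. If $\omega$ does not occur in $C$ then Lemma~\ref{support} supplies
$e\ne1$ and gives (b).

Suppose $\omega$ occurs in $C$. Let $b\in A^\#$ and $K=K_\omega(b)$. Then
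$A_K=C_A(K)$, and a hyperplane $B$ containing $b$ lies in $\mathcal T$ if and only
if $A_K\le B$. So if two members of $\mathcal T$ contain $b$ then $A_K=\gen b$ and
every hyperplane containing $b$ is in $\mathcal T$. Thus $\mathcal T$ is a
noncollinear subspace of the plane, that is, the whole plane. Hence $A_K=\gen b$
for all $b$, and (b) holds with $e=1$.
\end{proof}

\section{The final contradiction}\label{final}

We show that $E$ is a $\theta$-subgroup after all. Keep the notation of the
Structure Theorem, and let $\cS$ be the support of $\omega$. For $B\in\cS$ write
$K(B)=K_\omega(B)$, which equals $C_{K(b)}(B)$ for each $b\in B^\#$. Any two members
of $\cS$ meet nontrivially, so
\[
  J=K(b)\cap C
\]
does not depend on $b\in A\setminus\gen e$. It projects isomorphically onto $C_P(e)$
for each component $P$ of $K(b)$.

\begin{Lemma}\label{abelian}
One can choose an abelian subgroup $T_P$ in each component $P$ of each $K(b)$ so
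that $P=\gen{T_P^{\,J}}$ and all the groups $T_P$ commute with one another.
\end{Lemma}

\begin{proof}
If $e=1$, identify $L$ with $J$ and let $T$ be any nontrivial abelian subgroup of
$L$. If $e\ne1$ then each $K(B)$ is simple. Identify $L$ with one of them, so that
$J=C_L(e)$, and take $T$ as in Theorem~\ref{simple}(d). In both cases
$L=\gen{T^J}$, and $C_{\Aut(L)}(J)$ is induced by $\gen e$ and so normalizes $T$.

Let $P$ be a component of some $K(b)$ or $K(B)$. The projection $J\to P$ extends to
an isomorphism $L\to P$. This is clear if $e=1$. If $e\ne1$ it holds because $K(B)$
projects isomorphically onto each component of $K(b)$ when $b\in B\in\cS$, and any
two members of $\cS$ share such an element $b$. Two extensions differ by an element
of $C_{\Aut(L)}(J)$, so the image $T_P$ of $T$ is well defined. Let $T(b)$ and $T(B)$
be the products of the groups $T_P$ over the components of $K(b)$ and of $K(B)$.
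They are abelian and $A$-invariant.

Let $b\in B\setminus\gen e$. If $B\in\cS$ then the projections from components of
$K(B)$ to components of $K(b)$ respect the groups $T_P$, so $C_{T(b)}(B)=T(B)$. If
$B\notin\cS$ then $1\ne e\in B$, and $C_{T(b)}(B)=1$ because $C_T(e)=1$. Hence
$T(b)$ is generated by the groups $T(B)$ with $b\in B\in\cS$. Any two of the groups
$T(B)$ lie in a common $T(b)$, so they commute. The lemma follows.
\end{proof}

Fix a hyperplane $B$ containing $e$. For $b\in B\setminus\gen e$, the group $B$ has
$r$ orbits on the components of $K(b)$. Write
\[
  K(b)=K_1(b)\times\cdots\times K_r(b)
\]
accordingly. Then $J_i(b)=C_{K_i(b)}(B)$ is the projection of $J$ on $K_i(b)$.

\begin{Lemma}\label{match}
The numbering can be chosen so that $J_i=J_i(b)$ does not depend on $b$.
\end{Lemma}

\begin{proof}
If $e=1$ then the groups $J_i(b)$ are the components of $K(B)$. Suppose $e\ne1$, so
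that each $K_i(b)$ is simple. Let $b,b'\in B\setminus\gen e$. The $r$ components of
$K(b')$ are permuted transitively by $\theta(B)A$, so the normal $r'$-subgroup
$\theta(B)$ normalizes each of them. Let $P$ be one, and let $I_1,\dots,I_r$ and $I$
be the images in $\Aut(P)$ of $J_1(b),\dots,J_r(b)$ and $J$. We may identify $I$ with
$C_P(e)$. The groups $I_i$ commute with one another, their product contains $I$,
and $I$ normalizes each of them. They commute with $e$, so they normalize $I$.

If $I_i\ne1$ then $[I_i,I]\ne1$ by Theorem~\ref{simple}(a), so $I_i$ contains the
unique minimal normal subgroup of $I$. Were this true for two indices, that
subgroup would be centralized by every $I_i$, contrary to $Z(I)=1$. So exactly one
$J_i(b)$ acts nontrivially on $P$. As $A$ is transitive on both families, we may
number the components of $K(b')$ so that $J_i(b)$ centralizes $K_k(b')$ for all
$k\ne i$. For $x\in J$, the projections of $x$ on $K_i(b)$ and on $K_i(b')$ then
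induce the same automorphism of $K(b')$. They lie in $\theta(b')$, so they are equal
by Theorem~\ref{str}(a).
\end{proof}

\begin{proof}[Proof of the Signalizer Functor Theorem]
Set $E_i=\gen{K_i(b)\mid b\in B\setminus\gen e}$. These groups are perfect, and they
generate $E$ by Lemma~\ref{layer}(b). By Lemma~\ref{abelian}, $K_i(b)$ is generated
by $J_i$ and the groups $T_P$ with $P\le K_i(b)$. If $i\ne k$ then $J_i$ centralizes
$E_k$ and $J_k$ centralizes $E_i$, by Lemma~\ref{match}. Since the groups $T_P$
commute, it follows that
\[
  [E_i,E_k]=1\qquad(i\ne k).
\]

Let $a\in A\setminus B$. It permutes the $J_i$, and hence the $E_i$, cyclically. So
\[
  \delta\colon E_1\to E,\qquad x\mapsto x\,x^a\cdots x^{a^{r-1}}
\]
is a homomorphism whose kernel is central in $E_1$. For each $b$ we have
$\delta(K_1(b))\le\theta(b)\cap C_G(a)\le\theta(a)$, and therefore
$\delta(E_1)\le\theta(a)$. Thus $E_1$ is a perfect central extension of a $K$-group
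of order prime to $r$. By Schur's theorem $E_1$ is finite, and its order is prime to
$r$ because a central Sylow subgroup is a direct factor. Hence $E$ is a $K$-group of
order prime to $r$. Applying Coprime Action(a) to the product map
$E_1\times\cdots\times E_r\to E$ gives
\[
  C_E(a)=\delta(E_1)\le\theta(a).
\]

Every $a\in A\setminus\gen e$ lies outside some hyperplane containing $e$, so this
inclusion holds for all such $a$. If $1\ne a\in\gen e$ then $C_E(a)$ is generated by
the groups $C_E(a)\cap C_E(b)$ with $b\notin\gen e$, and each of these lies in
$\theta(b)\cap C_G(a)\le\theta(a)$. So $E$ is a $\theta$-subgroup, contrary to
Lemma~\ref{layer}(c). This establishes $(*)$, and with it the theorem.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Fsol} P. Flavell, \emph{A new proof of the Solvable Signalizer Functor
Theorem}, J. Algebra \textbf{398} (2014), 350--363.

\bibitem{F} P. Flavell, \emph{A new proof of the Nonsolvable Signalizer Functor
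Theorem}, arXiv:1609.08311.

\bibitem{FI} P. Flavell, \emph{Automorphisms of $K$-groups I}, J. Algebra
\textbf{498} (2018), 71--101; arXiv:1609.01969.

\bibitem{FII} P. Flavell, \emph{Automorphisms of $K$-groups II}, arXiv:1609.02380.

\bibitem{Fpp} P. Flavell, \emph{Primitive pairs of $K$-groups}, arXiv:1609.03026.

\bibitem{Fchar} P. Flavell, \emph{A characterization of $A$-simple groups},
arXiv:1609.03028.

\bibitem{G} G. Glauberman, \emph{On solvable signalizer functors in finite groups},
Proc. London Math. Soc. (3) \textbf{33} (1976), 1--27.

\bibitem{GLS} D. Gorenstein, R. Lyons and R. Solomon, \emph{The classification of
the finite simple groups, Number 3}, Amer. Math. Soc., Providence, 1998.

\bibitem{I} I. M. Isaacs, \emph{Finite group theory}, Amer. Math. Soc., Providence,
2008.

\bibitem{KS} H. Kurzweil and B. Stellmacher, \emph{The theory of finite groups},
Springer, New York, 2004.

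\bibitem{M1} P. P. McBride, \emph{Near solvable signalizer functors on finite
groups}, J. Algebra \textbf{78} (1982), 181--214.

\bibitem{M2} P. P. McBride, \emph{Nonsolvable signalizer functors on finite groups},
J. Algebra \textbf{78} (1982), 215--238.

\bibitem{S} M. Suzuki, \emph{Group theory II}, Springer, New York, 1986.

\bibitem{W1} H. Wielandt, \emph{Eine Verallgemeinerung der invarianten
Untergruppen}, Math. Z. \textbf{45} (1939), 209--244.

\bibitem{W2} H. Wielandt, \emph{Beziehungen zwischen den Fixpunktzahlen von
Automorphismengruppen einer endlichen Gruppe}, Math. Z. \textbf{73} (1960),
146--158.

\end{thebibliography}

\end{document}
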